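\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}[1]{\mathcal{#1}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UF}{\mathsf{UF}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ind}{\mathrm{Ind}}

\title{Induction and Coinduction\\ Do Not Construct the Real Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a locally Cartesian closed pretopos in which every polynomial endofunctor has an initial algebra and a final coalgebra, but which contains no Cauchy complete Archimedean ordered field. We also prove that the Cauchy completion of the rationals, the Escard\'o--Simpson interval and the partiality monad cannot be constructed, in any universe, in univalent type theory with W-types and pushouts.
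\end{abstract}

\section*{Introduction}

This paper shows that the logical operations which produce final coalgebras do not produce the real numbers, even when quotients and W-types are added to them.

Santocanale \cite{santocanale} proved that finitary polynomial functors have final coalgebras in any locally Cartesian closed category with disjoint coproducts and a natural number object. Infinite terms, and solutions of guarded recursive equations between them, thus require neither infinite limits nor a subobject classifier. With W-types the same holds for all polynomial functors \cite{containers,bergdemarchi}. However, the main infinite objects of analysis and of semantics are infinite terms \emph{modulo equations}.

\begin{example}\label{ex:main}
The final coalgebra of $P(X)=\{0,\frac12,1\}\times X$ consists of streams of digits, and a stream $x$ denotes the number $\sum_k 2^{-k-1}x_k$. Identifying streams with the same value, we obtain the unit interval of the Cauchy reals. The same infinite sum makes sense for a stream of streams, and it can be computed digit by digit. To apply it to a stream of equivalence classes, we must choose countably many representatives. Without choice the sum may fall outside the quotient \cite{lubarsky}. We must then add the missing sums, then the sums of those, and so on.

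The final coalgebra of $1+X$ behaves in the same way. Its elements are computations which may or may not halt. If we forget the halting time, we expect to obtain the domain $\bot\leq\top$, but the proof that chains have joins uses countable choice \cite{cuv,adk}.
\end{example}

There are three usual remedies. One may assume countable choice. One may work in a topos and intersect all the subsets of the Dedekind reals that contain the rationals and are closed under limits; this gives the interval object of Escard\'o and Simpson \cite{es}. Or one may postulate the result as a higher inductive-inductive type, as is done for the reals in \cite[\S 11.3]{hott} and for the partiality monad in \cite{adk}.

We prove that some such addition is needed. Without universes, there need not be \emph{any} Cauchy complete Archimedean field, nor any $\omega$-complete poset with two distinct comparable elements. With universes, large complete fields exist, but the Cauchy completion of the rationals cannot be constructed at any level.

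The two proofs use different ideas. For the first we build connected spaces $J_1,J_2,\ldots$, each carrying a nonconstant real function obtained from rationals by iterated limits. Sheaves that are constant along a given connected space are closed under all the operations of type theory except quotients. Our spaces are such that passing to a quotient only moves us one step along the sequence. For the second proof we build a space over which W-types are generated quickly and the Cauchy completion very slowly. We then pass to a larger category which retains the short inductions and forgets the long one.

The closest earlier results are those of Lubarsky \cite{lubarsky}, whose topological models show that the Cauchy reals need not be complete, and of Lubarsky and Rathjen \cite{lubarskyrathjen}, who show that exponentiation does not make the Dedekind reals a set. Each rules out one construction of a complete field. De Jong and Escard\'o \cite{dejong} show that a nontrivial small \emph{directed} complete poset implies a form of resizing; their argument uses joins indexed by arbitrary propositions, which an $\omega$-complete poset lacks. Blass \cite{blass} and Lumsdaine and Shulman \cite{ls} give, assuming large cardinals, an infinitary theory whose initial algebra cannot be constructed in ZF. Arguments of that kind do not apply here, since our objects exist in every topos with a natural number object. In the positive direction, a weak choice principle suffices for many quotient inductive types \cite{fps}.

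Several of our tools are borrowed. Defining a subcategory by constancy along an object goes back to the discrete objects of the effective topos \cite{hrr}, see also \cite{berg}. The spaces $J_n$ are non-Hausdorff versions of the fibrewise join \cite{rijke}. The space of section \ref{sec:short} is an Artin gluing. Ind-completions are used much as ideal completions are in algebraic set theory \cite{af}.

Section \ref{sec:prel} states the two theorems and fixes the notation. Section \ref{sec:null} proves the first theorem. Sections \ref{sec:long} and \ref{sec:short} construct the space needed for the second, which is proved in section \ref{sec:universes}. Section \ref{sec:further} collects some consequences.

\section{Preliminaries}\label{sec:prel}

We shall prove the following two statements.

\begin{theorem}\label{thm:A}
There is a $\Pi W$-pretopos $\Cat{E}$, with final coalgebras for all polynomial endofunctors, in which:
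\begin{enumerate}
\item there is no Cauchy complete Archimedean ordered field;
\item every convex body is a subobject of $1$;
\item the order of every $\omega$-complete poset is equality.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
Assume that there is a proper class of inaccessible cardinals. Consider one of the following kinds of structure:
\begin{enumerate}
\item[\textup{(F)}] Cauchy complete Archimedean ordered fields;
\item[\textup{(C)}] convex bodies with two distinguished elements;
\item[\textup{(P)}] $\omega$-complete posets with a least element and a distinguished element.
\end{enumerate}
For no $n$ does the type theory $\UF$ prove that some structure of this kind in $\U_n$ has a unique homomorphism to each such structure in $\U_{n+1}$.
\end{theorem}

The reals of \cite[\S 11.3]{hott} are initial for (F). The interval object of \cite{es} is by definition initial for (C). The value at $1$ of the partiality monad of \cite{adk} is initial for (P). Hence none of these can be constructed in $\UF$.

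Let us explain the terms. A \emph{$\Pi W$-pretopos} \cite{mp} is a locally Cartesian closed category with finite disjoint coproducts and effective quotients of equivalence relations, in which each polynomial functor $P(X)=\sum_{a\in A}X^{B_a}$ has an initial algebra, its \emph{W-type}.

By $\UF$ we mean intensional Martin-L\"of type theory with $\Sigma$, $\Pi$, identity types, finite sums, $\N$, W-types, pushouts, function extensionality, and univalent Tarski universes $\U_0,\U_1,\ldots$. Each universe is closed up to equivalence under these type formers, and $\U_{n+1}$ contains, up to equivalence, $\U_n$ and its types. Truncations and set quotients are definable \cite{rijke}. No resizing axiom is assumed. By univalence a structure as in Theorem \ref{thm:B} is unique, so it does not matter whether its existence is truncated.

The structures are understood in the internal logic. Archimedean ordered fields are defined as in \cite[\S 11.2]{hott}. Such a field is \emph{Cauchy complete} if each sequence with $|x_j-x_k|\leq 2^{-j}+2^{-k}$ has a limit. A poset is \emph{$\omega$-complete} if increasing sequences have joins; homomorphisms preserve these joins.

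A \emph{convex body} is an object $A$ with an idempotent, commutative, medial and cancellative binary operation $m$, such that for each coalgebra $\langle h,t\rangle:X\to A\times X$ the equation $u(x)=m(h(x),u(t(x)))$ has a unique solution $u:X\to A$. Since $A^{\N}$ is the final coalgebra, the last condition has an internal form: there is $M:A^{\N}\to A$ such that $M(x_0,x_1,\ldots)=m(x_0,M(x_1,\ldots))$, and $y_0=M(x)$ whenever $y_k=m(x_k,y_{k+1})$ for all $k$.

We recall next how the initial structures are obtained in a Grothendieck topos. Let $Z$ be the object $\R$ of Dedekind reals, its unit interval $\I$, or the subobject classifier $\Omega$.
\begin{itemize}
\item The \emph{constants} of $\R$ and $\I$ are their rational elements. A sequence $(z_k)$ \emph{generates} $z$ if $|z-z_k|\leq 2^{-k}$ for all $k$.
\item The \emph{constants} of $\Omega$ are $\bot$ and $\top$. A sequence \emph{generates} $z$ if it is increasing and has join $z$.
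\end{itemize}
A subobject of $Z$ is \emph{closed} if it contains the constants and every element generated by a sequence of its elements. Put $Z_0=0$, let $Z_{\xi+1}$ consist of the constants and of the elements generated by sequences in $Z_\xi$, and take unions at limit ordinals. These \emph{stages} increase up to the least closed subobject $Z_\infty$.

\begin{lemma}\label{lem:basic}
$\R_\infty$ is an ordered subfield of $\R$, and $\I_\infty=\R_\infty\cap\I$. The map $r\mapsto(r>0)$ sends $\R_\infty$ into $\Omega_\infty$.
\end{lemma}
\begin{proof}
Let $\varphi:\R\to\R$ be Lipschitz on bounded intervals and send the rationals into $\R_\infty$. Then $\varphi^{-1}(\R_\infty)$ is closed, so $\varphi$ preserves $\R_\infty$. Apply this, one variable at a time, to the ring operations, to $\max$ and $\min$, and to $1/\max(\varepsilon,-)$ for rational $\varepsilon>0$. This proves the first claim. In the same way the retraction of $\R$ onto $\I$ sends $\R_\infty$ into $\I_\infty$, which gives the second.

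For $p\in\Omega_\infty$, the $p'$ with $p\vee p'\in\Omega_\infty$ form a closed subobject. So $\Omega_\infty$ has binary joins, and therefore countable joins. If $(r_k)$ generates $r$ and $q$ is rational, then $r>q$ is equivalent to $\exists k\,(r_k>q+2^{-k})$. Hence the $r$ such that $(r>q)\in\Omega_\infty$ for all rational $q$ form a closed subobject.
\end{proof}

The following is known; see \cite{es,booij} for the reals, and Escard\'o's treatment of quasidecidable propositions \cite{typetopology} for $\Omega_\infty$.

\begin{proposition}\label{prop:initial}
In a Grothendieck topos, $\R_\infty$, $\I_\infty$ and $\Omega_\infty$ are the initial structures of kinds \textup{(F)}, \textup{(C)} and \textup{(P)} respectively.
\end{proposition}
\begin{proof}
An Archimedean ordered field embeds uniquely into $\R$ by its rational cuts, and the image of a Cauchy complete one is closed. This settles (F). Case (C), with the midpoint operation and the elements $0,1$, is the theorem of Escard\'o and Simpson \cite{es} on interval objects in toposes.

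For (P), the distinguished element of $\Omega_\infty$ is $\top$. Let $A$ have distinguished element $b$. The $p\in\Omega$ for which the subset $\{b\mid p\}$ has a join in $A$ form a closed subobject. Sending $p$ to this join is a homomorphism on $\Omega_\infty$. It is unique because the equalizer of two homomorphisms is closed.
\end{proof}

We use sheaves on a topological space, and also sheaves on a category of spaces with their open covers. In both cases $\R(V)$ is the set of continuous real functions on $V$ \cite[\S VI.8, \S VI.9]{mm}. Thus $\R_\infty(V)$ is a ring of continuous functions which contains the rational constants and is closed under uniform limits. Membership in it is a local property.

We write $[t]_\varepsilon=\max(-\varepsilon,\min(\varepsilon,t))$. For points of a space, $x\sqsubseteq x'$ means that every neighbourhood of $x$ contains $x'$. Connected spaces are nonempty, and $\Si$ is the Sierpi\'nski space.

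\section{Null Sheaves, a Pretopos without Reals}\label{sec:null}

In this section all spaces have at most the cardinality of the continuum. They form an essentially small category, and $\Cat{T}$ is the topos of sheaves on it for open covers. We identify a space with the sheaf it represents. The category $\Cat{E}$ will be a full subcategory of $\Cat{T}$.

\begin{definition}
Let $K$ be a nonempty space. A section $s\in X(V\times K)$ is \emph{constant along $K$} if it is pulled back from $X(V)$. The sheaf $X$ is \emph{$K$-null} if this holds for all $V$ and $s$, that is, if $X\to X^K$ is invertible.
\end{definition}

\begin{lemma}\label{lem:null}
Let $K$ be connected.
\begin{enumerate}
\item If each point of $V\times K$ has a neighbourhood $V'\times K'$ on which the section $s$ is constant along $K'$, then $s$ is constant along $K$.
\item The $K$-null sheaves are closed under limits, subobjects, coproducts, dependent products, W-types and final coalgebras of polynomial functors.
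\end{enumerate}
\end{lemma}
\begin{proof}
(1) For fixed $v\in V$, the germ at $v$ of $s(-,k)\in X(V)$ is a locally constant function of $k$, hence a constant one. So the sections $s(-,k)$ are all equal to one section $s_0$. Then $s$ agrees locally, and therefore globally, with the pullback of $s_0$.

(2) Limits are clear. For subobjects, note that a section constant along $K$ is the pullback of its own restriction to a point of $K$. For coproducts, a partition of $V\times K$ into open sets comes from a partition of $V$.

Let $X\to B\to A$ be maps of null sheaves. A section of the dependent product over $V\times K$ lies above a map $V\times K\to A$, which factors through $V$. It therefore amounts to a map $(V\times_A B)\times K\to X$ over $B$. This factors through $V\times_A B$ because $X$ is null. Hence dependent products are null. It follows that the polynomial functor $P$ of $B\to A$ preserves null sheaves, so its final coalgebra $\lim_k P^k(1)$ is null.

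For the W-type $W$, fix $k_0\in K$ and argue internally. We show by induction on $w$ that every $\gamma\in W^K$ with $\gamma(k_0)=w$ is constant. The root label of $\gamma(k)$ is a constant $a$, since $A$ is null. For each $b\in B_a$, the $b$-th subtree of $\gamma(k)$ is constant by the induction hypothesis. So $\gamma$ is constant.
\end{proof}

Quotients are missing from this list. The next construction deals with them.

\begin{definition}
A \emph{link} is a space $J$ with a continuous map $f:J\to[0,1]$ that takes the values $0$ and $1$. Given a link, put $H=J^\omega$. Let $\Phi$ be the set of functions $H\to[0,1]$ of the form $\varphi\circ f^\omega$, where $\varphi:[0,1]^\omega\to[0,1]$ is continuous. Let
\[
G=\Phi\times H,\qquad \sigma:G\to[0,1],\quad\sigma(g,p)=g(p),
\]
where $\Phi$ is discrete. Let $G_\bot$ be $G$, as an open subspace, with a new point $\bot$ whose only neighbourhood is the whole space. Define
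\[
J^+=\{(u,\bot)\mid u\in G\}\cup\{(\bot,u)\mid u\in G\}\cup\{(u,u')\in G^2\mid\sigma u=\sigma u'\}
\]
as a subspace of $G_\bot\times G_\bot$. The map $f^+:J^+\to[0,1]$ applies $\sigma$ to any coordinate that lies in $G$.
\end{definition}

The space $J^+$ is covered by two open sets, on each of which $f^+$ is $\sigma$ composed with a projection. So $f^+$ is continuous. For a section $s$ over $V\times J^+$ and a continuous map $a:T\to J^+$, we write $s[a]$ for the pullback of $s$ to $V\times T$.

\begin{lemma}\label{lem:invariant}
Let $Q$ be $\Si$-null and $s\in Q(V\times J^+)$. If $a,b:T\to J^+$ satisfy $f^+a=f^+b$, then $s[a]=s[b]$.
\end{lemma}
\begin{proof}
If $a\sqsubseteq b$ pointwise, then $a$ and $b$ are the two restrictions of a continuous map $T\times\Si\to J^+$, so $s[a]=s[b]$.

In general the question is local on $T$. We may thus assume that one coordinate of $a$ lies everywhere in $G$, and by the first observation we may replace the other coordinate by $\bot$. The same goes for $b$. Now for $u,u':T\to G$ with $\sigma u=\sigma u'$ we have
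\[
s[(u,\bot)]=s[(u,u')]=s[(\bot,u')]=s[(u',u')]=s[(u',\bot)].
\]
With the roles of $u$ and $u'$ also exchanged, this covers all cases.
\end{proof}

\begin{lemma}\label{lem:link}
$(J^+,f^+)$ is a connected link. If $f\in\R_\infty(J)$, then $f^+\in\R_\infty(J^+)$.
\end{lemma}
\begin{proof}
Take $g(p)=\sum_i2^{-i-1}f(p_i)$, and points of $J$ at which $f$ is $0$ and $1$. These give a continuous map $2^\omega\to\{g\}\times H\to J^+$. Its composite with $f^+$ is binary expansion, which is a quotient map onto $[0,1]$. By Lemma \ref{lem:invariant}, a continuous $\chi:J^+\to2$ has the form $\chi'\circ f^+$. Then $\chi':[0,1]\to2$ is continuous, hence constant.

Suppose $f\in\R_\infty(J)$. By the Stone--Weierstrass theorem, each $g\in\Phi$ is a uniform limit of rational polynomials in the functions $p\mapsto f(p_i)$. Thus $g\in\R_\infty(H)$. By locality $\sigma\in\R_\infty(G)$, and then $f^+\in\R_\infty(J^+)$.
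\end{proof}

The point of the construction is that a germ of $f^+$ can be reproduced in an arbitrarily remote factor of an infinite product, where an open neighbourhood imposes no restriction.

\begin{proposition}\label{prop:quotient}
If $X$ is null for $\Si$, $J^\omega$ and $(J^+)^\omega$, then every quotient $Q$ of $X$ is null for $\Si$ and $(J^+)^\omega$.
\end{proposition}
\begin{proof}
Sections of $Q$ lift locally to $X$. The closed point of $\Si$ has no proper neighbourhood, so a section over $V\times\Si$ lifts on sets $V'\times\Si$ which cover $V\times\Si$. By Lemma \ref{lem:null}(1), $Q$ is $\Si$-null.

We show next that $Q$ is $J^+$-null. Let $s\in Q(V\times J^+)$, $v\in V$ and $j\in J^+$. By symmetry, assume that the first coordinate of $j$ is $(g,\bar p)\in G$. Put $c=g(\bar p)$. Identify $H$ with $H^\omega$ by a bijection $\omega\cong\omega\times\omega$, and define
\[
\psi(p_0,p_1,\ldots)=\max\Bigl(0,\min\Bigl(1,\;c+\sum_k\,[g(p_k)-c]_{2^{-k}}\Bigr)\Bigr),\qquad p_k\in H.
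\]
The series converges uniformly, so $\psi\in\Phi$. Let $\iota:H^\omega\to J^+$ send $z$ to $((\psi,z),\bot)$. Let $e_k:H\to H^\omega$ put its argument in position $k$, and $\bar p$ in all other positions. Then
\begin{equation}\label{eq:recode}
f^+\iota e_k(p)=g(p)\qquad\text{whenever }|g(p)-c|<2^{-k}.
\end{equation}

The section $s[\iota]$ lifts to $X$ on a neighbourhood $V'\times O$ of $(v,(\bar p,\bar p,\ldots))$. For some $k$ the whole image of $e_k$ lies in $O$. Then $s[\iota e_k]$ lifts to $X$ on all of $V'\times H$. Since $X$ is $H$-null, $s[\iota e_k]$ is constant along $H$ over $V'$.

Let $T\subseteq J^+$ consist of the points whose first coordinate is some $(g,p)$ with $|g(p)-c|<2^{-k}$. This is an open neighbourhood of $j$. Let $\pi:T\to H$ send such a point to $p$. By \eqref{eq:recode} and Lemma \ref{lem:invariant}, $s$ agrees with $s[\iota e_k\pi]$ on $V'\times T$. So $s$ is constant along $T$ there. As $J^+$ is connected, Lemma \ref{lem:null}(1) shows that $s$ is constant along $J^+$.

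It follows that $Q$ is null for each finite power of $J^+$. Finally let $s\in Q(V\times(J^+)^\omega)$, and fix $*\in J^+$. Let $\tau_k$ replace by $*$ all coordinates after the first $k$. Each point has a neighbourhood $V'\times O\times(J^+)^\omega$, with $O\subseteq(J^+)^k$, on which $s$ lifts to $X$. Since $X$ is $(J^+)^\omega$-null, $s$ agrees there with its pullback along $\tau_k$. This pullback comes from $V\times(J^+)^k$, so it is the pullback of $s(-,*,*,\ldots)\in Q(V)$. Hence $s$ is constant along $(J^+)^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $J_0$ be the discrete space $\{0,1\}$ with its inclusion $f_0$ into $[0,1]$, and let $(J_{n+1},f_{n+1})=(J_n^+,f_n^+)$. By Lemma \ref{lem:link}, $f_n\in\I_\infty(J_n)$ for all $n$, and $J_n^\omega$ is connected for $n\geq1$. Define the full subcategory
\[
\Cat{E}=\{X\in\Cat{T}\mid X\text{ is $\Si$-null, and $J_n^\omega$-null for all sufficiently large }n\}.
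\]
By Lemma \ref{lem:null} it contains $\N$ and is closed under finite limits, subobjects, finite coproducts, dependent products, W-types and final coalgebras of polynomial functors. By Proposition \ref{prop:quotient} it is closed under quotients. So $\Cat{E}$ is a $\Pi W$-pretopos, and a structure in $\Cat{E}$ is a structure of the same kind in $\Cat{T}$.

Let $X\in\Cat{E}$ and let $h:\I_\infty\to X$ be any map in $\Cat{T}$. For large $n$ the sheaf $X$ is $J_n$-null, as $J_n$ is a retract of $J_n^\omega$. So $hf_n$ is constant, and
\begin{equation}\label{eq:collapse}
h(0)=h(1).
\end{equation}

We now use Proposition \ref{prop:initial}. A Cauchy complete Archimedean ordered field contains $\I_\infty$, contradicting \eqref{eq:collapse}. This proves (1).

Any two global elements of a convex body are the endpoints of a map from $\I_\infty$, so in $\Cat{E}$ they are equal. If $A$ is a convex body, so is $A^{A\times A}$. Hence the two projections $A\times A\to A$ are equal, which proves (2).

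Let $a\leq b$ be global elements of an $\omega$-complete poset $A$ in $\Cat{E}$. There is a map $\Omega_\infty\to\{x\in A\mid a\leq x\}$ sending $\bot$ to $a$ and $\top$ to $b$. Composing it with $r\mapsto(r>0)$, we get $a=b$ from \eqref{eq:collapse}. Apply this to the two projections in $A^{L}$, where $L\subseteq A\times A$ is the order. This proves (3).
\end{proof}

\section{Long Completions}\label{sec:long}

We turn to Theorem \ref{thm:B}. In this section we construct, for each ordinal $\alpha$, a real function that is not reached by stage $\alpha$. We measure this in a way that applies to all three completions at once.

\begin{definition}
For a space $V$ we define by recursion a set $L_\xi(V)$ of real functions on $V$, not necessarily continuous. We put $h\in L_\xi(V)$ if each point has an open neighbourhood $V'$ and an $\eta<\xi$ such that $h$ is \emph{determined by} $L_\eta(V')$. This means that $h$ agrees at any two points of $V'$ at which all members of $L_\eta(V')$ agree.
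\end{definition}

Thus $L_0(V)$ is empty for $V\neq\emptyset$, and $L_1(V)$ consists of the locally constant functions. The following facts are immediate by induction on $\xi$.
\begin{enumerate}
\item[(L1)] $L_\xi$ is stable under precomposition with continuous maps. In the definition, $V'$ can be replaced by any smaller open neighbourhood.
\item[(L2)] If $x\sqsubseteq x'$ in $V$ and $h\in L_\xi(V)$, then $h(x)=h(x')$.
\item[(L3)] In sheaves on a space, $L_\xi(V)$ contains $\R_\xi(V)$, $\I_\xi(V)$, and the characteristic functions of the open sets in $\Omega_\xi(V)$.
\end{enumerate}
For (L3), note that a sequence determines pointwise the element it generates.

Let $K$ be the ordered space obtained from $[0,1]$ by splitting each rational $d$ into two adjacent points $d^-<d^+$. It is compact, its clopen intervals form a basis, and $0^-$ and $1^+$ are isolated. A locally constant function on a clopen interval $T$ is constant on the members of a finite partition of $T$ into clopen intervals. Hence it is constant as soon as it agrees on all the pairs $d^-,d^+$ contained in $T$.

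\begin{definition}
We define by recursion a space $X_\alpha$ with two isolated points, its left and right \emph{ends}. As a set, $X_\alpha$ is the disjoint union of:
\begin{itemize}
\item $K$, whose points $0^-$ and $1^+$ are the ends;
\item a point $d^\circ$ for each rational $d\in[0,1]$;
\item a copy of $X_\beta$ for each rational $d\in(0,1)$ and each $\beta<\alpha$, called a \emph{bridge over $d$}.
\end{itemize}
For a clopen interval $T\subseteq K$, let $\widetilde T$ consist of $T$, the left ends of the bridges over $d$ when $d^-\in T$, their right ends when $d^+\in T$, and the whole bridges over $d$ when both $d^-,d^+\in T$. A set $O\subseteq X_\alpha$ is open if:
\begin{itemize}
\item it meets each bridge in an open subset of that bridge;
\item each point of $O\cap K$ lies in some $T$ with $\widetilde T\subseteq O$;
\item $d^\circ\in O$ implies $d^-,d^+\in O$.
\end{itemize}
The function $f_\alpha:X_\alpha\to[0,1]$ is the projection on $K$. It has value $d$ at $d^\circ$ and on the bridges over $d$.
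\end{definition}

The bridges and the sets $\widetilde T$ are open, and $f_\alpha$ is continuous, with values $0$ and $1$ at the ends. We have $d^\circ\sqsubseteq d^-,d^+$. Also, if $l$ and $r$ are the left and right ends of a bridge over $d$, then $d^-\sqsubseteq l$ and $d^+\sqsubseteq r$.

\begin{proposition}\label{prop:lower}
Every $h\in L_\alpha(X_\alpha)$ takes the same value at the two ends.
\end{proposition}
\begin{proof}
We use induction on $\alpha$. We first prove, by a second induction on $\eta<\alpha$, that for each clopen interval $T\subseteq[0^+,1^-]$, every $h\in L_\eta(\widetilde T)$ is constant on $T$.

Each point of $T$ lies in a clopen interval $T'\subseteq T$ such that $h$ is determined by $L_{\eta'}(\widetilde{T'})$ for some $\eta'<\eta$. The members of this set are constant on $T'$, so $h$ is locally constant on $T$. If $d^-,d^+\in T$, then $\widetilde T$ contains a bridge over $d$ which is a copy of $X_\eta$. By the first induction hypothesis $h$ agrees at its ends, so $h(d^-)=h(d^+)$ by (L2). Hence $h$ is constant on $T$.

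Now let $h\in L_\alpha(X_\alpha)$. What we have just proved shows, as above, that $h$ is locally constant on $K$. By (L2), $h(d^-)=h(d^\circ)=h(d^+)$ for all $d$. So $h$ is constant on $K$.
\end{proof}

On the other hand, $f_\alpha$ can be recovered from the $f_\beta$ by limits. For a rational $e\in(0,1)$, define $h_{\alpha,e}$ on the open set $X_\alpha\setminus\{e^\circ\}$ as follows. It is $0$ at $e^-$ and where $f_\alpha<e$. It is $1$ at $e^+$ and where $f_\alpha>e$. On a bridge over $e$ which is a copy of $X_\beta$, it is $f_\beta$.

\begin{lemma}\label{lem:approx}
The function $h_{\alpha,e}$ is continuous, and it is constant near each point outside the bridges over $e$. Each point of $X_\alpha$ has an open neighbourhood $V$ with the following property: for every $m\geq1$ there are $e_1,\ldots,e_m$ such that the $h_{\alpha,e_i}$ are defined on $V$ and
\[
\Bigl|f_\alpha-\frac1m\sum_{i=1}^m h_{\alpha,e_i}\Bigr|\leq\frac1m\quad\text{on }V.
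\]
\end{lemma}
\begin{proof}
With $T=[0^-,e^-]$, the function $h_{\alpha,e}$ vanishes on the open set $\{f_\alpha<e\}\cup\widetilde T$. It is $1$ on the symmetric open set. These two sets and the bridges over $e$ cover its domain.

Given a point $x$, obtain $V$ by removing from $X_\alpha$ all the points $d^\circ\neq x$. Choose rationals $e_i\in(\frac{i-1}m,\frac im)$ with $e_i^\circ\neq x$. Wherever $f_\alpha$ lies in $[\frac{i-1}m,\frac im]$, the sum lies in $[i-1,i]$.
\end{proof}

\section{Short Inductions}\label{sec:short}

Fix an uncountable regular cardinal $\kappa$, and let $X$ be the sum of the $X_\alpha$ for $\alpha<\kappa$. We shall attach to $X$ an open Cantor space which controls the stages of W-types, but not those of the completions. This is possible because only countably many functions are involved once the ordinals are forgotten.

For a word $w=d_1\cdots d_m$ of rationals in $(0,1)$, let $X^w\subseteq X$ be the set reached by entering a bridge over $d_1$, then within it a bridge over $d_2$, and so on. For the empty word, $X^w=X$. Each $X^w$ is a disjoint union of open copies of spaces $X_\beta$. Let $f^w$ and $h^{w,e}$ be given by $f_\beta$ and $h_{\beta,e}$ on each such copy. Enumerate these countably many functions as $u_i:V_i\to[0,1]$; they are continuous, and each $V_i$ is open in $X$.

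\begin{definition}
Let $C=(2^\omega)^\omega$, and let $v_i:C\to[0,1]$ be the binary value of the $i$-th coordinate. For $x\in X$ put
\[
C_x=\{c\in C\mid v_i(c)=u_i(x)\text{ whenever }x\in V_i\}.
\]
The space $Y$ is the disjoint union of $X$ and $C$. Its open sets are the sets $V\cup O$, with $V$ open in $X$ and $O$ open in $C$, such that $C_x\subseteq O$ for all $x\in V$.
\end{definition}

Each $C_x$ is compact and nonempty. The space $C$, which does not depend on $\kappa$, is an open subspace of $Y$, and $X$ is its closed complement. The functions $u_i$ and $v_i$ together define a continuous function $\hat u_i$ on the open set $V_i\cup C$.

\begin{proposition}\label{prop:long}
In sheaves on $Y$ we have $Z_\xi\neq Z_{\xi+1}$ for all $\xi<\kappa$, where $Z$ is any of $\R$, $\I$, $\Omega$.
\end{proposition}
\begin{proof}
We begin with an observation, for $V$ open in $X$:
\begin{quote}
$(*)$ if two continuous functions on $V\cup C$ agree on $V$ and one is in $\R_\infty$, then so is the other.
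\end{quote}
It suffices to show that their difference $r$ is in $\R_\infty$. Every continuous function on $C$ is in $\R_\infty(C)$, being a uniform limit of locally constant rational functions. The function $r-[r]_\varepsilon$ vanishes on the open set $\{|r|<\varepsilon\}$, which contains $V$. By locality it is in $\R_\infty(V\cup C)$. Letting $\varepsilon$ tend to $0$ proves $(*)$.

We claim that $\hat f^w\in\R_\infty(X'\cup C)$ for each copy $X'$ of $X_\beta$ making up $X^w$. We use induction on $\beta$, for all $w$ at once. Within $X'$, the function $h^{w,e}$ is locally equal to $0$, to $1$, or to $f^{we}$ on a bridge. By the induction hypothesis, $(*)$ and locality, $\hat h^{w,e}$ is in $\R_\infty$ on $(X'\setminus\{e^\circ\})\cup C$.

Take $V\subseteq X'$ and $e_1,\ldots,e_m$ as in Lemma \ref{lem:approx}, and let $a_m\in\R_\infty(V\cup C)$ be the average of the $\hat h^{w,e_i}$. The function
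\[
\hat f^w+[a_m-\hat f^w]_{1/m}
\]
agrees with $a_m$ on $V$, so it is in $\R_\infty(V\cup C)$ by $(*)$. These functions converge uniformly to $\hat f^w$. The claim follows by locality.

With $w$ empty, we obtain a section of $\I_\infty$ whose restriction to $X_\xi$ is $f_\xi$. By Lemma \ref{lem:basic}, the set where it is positive is a section of $\Omega_\infty$. Both sections separate the ends of $X_\xi$. By (L1), (L3) and Proposition \ref{prop:lower}, they do not belong to stage $\xi$. So $Z_\xi\neq Z_\infty$, and $Z_\xi$ is not closed.
\end{proof}

We now work in the $\infty$-topos $\Sh_\infty(Y)$, whose $0$-truncated objects are the ordinary sheaves. Restriction to $C$ preserves limits, colimits, dependent products and W-types, since it is pullback along a subobject of $1$.

A W-type $W$, formed over any base object, has \emph{stages} $W_\xi\subseteq W$. Here $W_0=0$, the stage $W_{\xi+1}\simeq P(W_\xi)$ consists of the trees whose immediate subtrees all lie in $W_\xi$, and we take unions at limit ordinals. The stages form the initial chain of the polynomial functor $P$, and they are stable under change of base. They eventually stabilize, and by induction on trees they do so at $W$.

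\begin{proposition}\label{prop:short}
Let $W$ be a W-type in $\Sh_\infty(Y)$. If $W_\rho=W$ after restriction to $C$, then $W_\rho=W$.
\end{proposition}
\begin{proof}
For $O$ open in $C$, the set $O^\sharp=\{x\mid C_x\subseteq O\}$ is open in $X$. Indeed, let $x\in O^\sharp$. By compactness there are $\varepsilon>0$ and finitely many $i$ with $x\in V_i$, such that the conditions $|v_i(c)-u_i(x)|\leq\varepsilon$ imply $c\in O$. These conditions hold on $C_{x'}$ for all $x'$ near $x$.

Hence the Heyting implication $C\Rightarrow(V\cup O)$ is $O^\sharp\cup O$. Since each $C_x$ is compact and nonempty, the operation $C\Rightarrow(-)$ preserves unions of chains of open sets, including the empty chain. The same then holds for subobjects of any sheaf. For subobjects are determined by their pullbacks along sections over open sets, and pullback preserves unions and implication.

The subobjects $D$ such that $D=(C\Rightarrow D)$ are therefore closed under unions of chains. They are also closed under pullback and universal quantification. By induction all the stages $W_\xi$ are of this form. The hypothesis says that $(C\Rightarrow W_\rho)=W$, so $W_\rho=W$.
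\end{proof}

\section{The Universes}\label{sec:universes}

The next lemma provides an extension that keeps the colimits of length less than $\kappa$, and adds those of length $\kappa$ freely.

\begin{lemma}\label{lem:ind}
Let $\kappa$ be an uncountable regular cardinal. Let $\Cat{K}$ be a small full subcategory of an $\infty$-topos, closed under finite limits, dependent products and $\kappa$-small colimits. Then $\Ind_\kappa(\Cat{K})$ is an $\infty$-topos. The embedding $y:\Cat{K}\to\Ind_\kappa(\Cat{K})$ is fully faithful, preserves these operations, and takes values in $\kappa$-compact objects.
\end{lemma}
\begin{proof}
By \cite[\S 5.3.5, \S 5.5.1]{htt}, $\Ind_\kappa(\Cat{K})$ is presentable, its finite limits commute with $\kappa$-filtered colimits, and $y$ has the stated properties, except possibly for dependent products. Their universal property can be tested on objects of $\Cat{K}$, so they are preserved too. We check the remaining Giraud axioms \cite[6.1.0.6]{htt}.

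\emph{Colimits are universal.} Pullback along $A\to B$ preserves $\kappa$-filtered colimits. So it suffices to consider a $\kappa$-small diagram in $\Cat{K}$ over $B$, and we may replace $B$ by its colimit, which is in $\Cat{K}$. Writing $A$ as a $\kappa$-filtered colimit, we reduce to $A\in\Cat{K}$, where the claim is known.

\emph{Coproducts are disjoint.} The object $A\times_{A+B}B$ maps to $1\times_{1+1}1=0$, and $0$ is strict by universality.

\emph{Groupoids are effective.} Let $\Cat{D}$ be the $\infty$-category of simplicial objects in $\Cat{K}$. As $\Delta$ is countable, these are $\kappa$-compact among the simplicial objects of $\Ind_\kappa(\Cat{K})$. They are closed under $\kappa$-small colimits and include the generators $\Delta^m\cdot A$ with $A\in\Cat{K}$. So a groupoid object $G$ is the colimit of the $\kappa$-filtered diagram indexed by $\Cat{D}/G$.

Being a groupoid means that countably many natural maps $\gamma(G)$, between finite limits of the $G_m$, are invertible. Let $D\in\Cat{D}/G$. The map of arrows $\gamma(D)\to\gamma(G)$ factors through an invertible arrow of $\Cat{K}$, namely the identity of the target of $\gamma(D)$. By compactness there is $D\to D'$ in $\Cat{D}/G$ such that $\gamma(D)\to\gamma(D')$ factors in the same way. As $\kappa$ is uncountable, one $D'$ serves for all $\gamma$.

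Repeat this $\omega$ times and take the colimit in $\Cat{D}$. The result is a groupoid, because sequential colimits commute with finite limits in $\Cat{K}$. So groupoids are cofinal in $\Cat{D}/G$. They are effective in $\Cat{K}$, and they remain so under $y$. The condition $G_1\simeq G_0\times_{|G|}G_0$ passes to their $\kappa$-filtered colimit.
\end{proof}

Call a class of maps in an $\infty$-topos a \emph{universe} if:
\begin{itemize}
\item it consists of the pullbacks of one univalent map, its \emph{classifier};
\item it contains all monomorphisms and the map $\N\to1$;
\item it is closed under composition, diagonals, dependent products, and fibrewise pushouts and W-types.
\end{itemize}
We rely on two known facts.

First, given a proper class of inaccessibles, any finitely many maps belong to a universe. One takes the relatively $\theta$-compact maps for a large inaccessible $\theta$; see \cite[\S 6.1.6]{htt} and \cite{gk,shulman}. This class is closed under fibrewise $\theta$-small colimits. This covers W-types as well, since over a $\theta$-compact base the polynomial functor preserves $\mu$-filtered colimits for some $\mu<\theta$.

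Second, every $\infty$-topos is presented by a model of type theory with the type formers of $\UF$ and function extensionality, interpreted by the corresponding categorical operations \cite{shulman,ls}. In this model a univalent map gives a univalent Tarski family \cite{gk}. The family is closed up to equivalence under a type former when the generic instance of that type former is a pullback of the map.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $n$, and let $Z$ be $\R$, $\I$ or $\Omega$ according to the kind of structure.

\emph{The choice of $\kappa$.} In $\Sh_\infty(C)$ choose universes $\Cat{A}_0\subseteq\cdots\subseteq\Cat{A}_n$, each containing the base of the classifier of the previous one. Let $\rho$ be an ordinal at which the stages of the generic W-type of $\Cat{A}_n$ have stabilized. By change of base, the same $\rho$ serves for every W-type formed from maps in $\Cat{A}_n$. Choose an uncountable regular $\kappa>\rho$, and construct $Y$ as in section \ref{sec:short}.

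\emph{Universes over $Y$.} For $i\leq n$ we successively choose increasing universes $\Cat{B}_i$ in $\Sh_\infty(Y)$, and put
\[
\Cat{S}_i=\{g\in\Cat{B}_i\mid g|_C\in\Cat{A}_i\}.
\]
Restriction to $C$ preserves all the operations involved. So $\Cat{S}_i$ is a local class with the required closure properties, and by \cite[6.1.6.3]{htt} it is a universe. Let $p_i$ be its classifier, with base $U_i$. We choose $\Cat{B}_{i+1}$ to contain $U_i\to1$. The map $p_i|_C$ is univalent and lies in $\Cat{A}_i$, so $U_i|_C$ is a subobject of the base of the classifier of $\Cat{A}_i$. Hence $U_i\to1$ belongs to $\Cat{S}_{i+1}$ for $i<n$. By Proposition \ref{prop:short}, every W-type formed from maps in $\Cat{S}_i$ is reached at stage $\rho$.

\emph{The model.} Choose $\Cat{K}\subseteq\Sh_\infty(Y)$ as in Lemma \ref{lem:ind}, containing $\Omega$, $\R$, $\I$ and the maps $p_i$. We interpret $\UF$ in $\Cat{X}=\Ind_\kappa(\Cat{K})$, using $y(p_i)$ for $\U_i$ when $i\leq n$.

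The map $y(p_i)$ is univalent, since univalence is expressed by finite limits and dependent products. The functor $y$ preserves $\N$, which is a countable coproduct, and the generic instances of $\Sigma$, $\Pi$, identity types, sums and pushouts. It also preserves the generic W-type. Indeed it preserves the initial chain up to $\rho+1<\kappa$, and this chain stabilizes at $\rho$. So $\U_0,\ldots,\U_n$ satisfy the axioms of $\UF$.

Let $Z'$ be the object of Dedekind reals, the unit interval or the subobject classifier of $\Cat{X}$, as the case may be. By Proposition \ref{prop:initial}, $Z'_\infty$ is the initial structure in the topos of $0$-truncated objects of $\Cat{X}$. Interpret $\U_{n+1},\U_{n+2},\ldots$ by successively larger universes of $\Cat{X}$, the first of which contains $y(p_n)$, $y(U_n)$ and $Z'_\infty$.

\emph{The initial structure in the model.} Images are countable colimits of \v{C}ech nerves. So $y$ preserves images, and hence first-order logic over the types built from objects of $\Cat{K}$. In particular $y(Z)$ indexes a family of cuts, or of propositions, which has no repetitions, contains the constants, and has the limits or joins of its sequences. Thus $y(Z)$ is a closed subobject of $Z'$. By induction $y(Z_\xi)=Z'_\xi$ for $\xi<\kappa$. We claim that
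\begin{equation}\label{eq:union}
Z'_\infty=\bigcup_{\xi<\kappa}y(Z_\xi).
\end{equation}
It suffices to show that the union is closed, and this can be tested over objects $y(B)$ with $B\in\Cat{K}$. A sequence in the union, defined over $y(B)$, is a map from $y(B)\times\N\simeq y(B\times\N)$. This object is $\kappa$-compact, so the sequence lies in a single $y(Z_\xi)$. An element that it generates lies in $y(Z_{\xi+1})$. This proves \eqref{eq:union}.

\emph{The contradiction.} Suppose that $\UF$ proves the statement in the theorem. We obtain in $\Cat{X}$ a structure $A$ belonging to $\U_n$, and a homomorphism $h:A\to Z'_\infty$. The carrier of $A$ is classified by a map $1\to y(U_n)$. Since $y$ is fully faithful, the carrier is in the image of $y$, and so it is $\kappa$-compact. By \eqref{eq:union}, $h$ factors through $y(Z_\xi)$ for some $\xi<\kappa$. But $h$ has a section, because $Z'_\infty$ is initial. Hence $y(Z_\xi)=Z'_\infty$, and so $Z_\xi=Z_{\xi+1}$. This contradicts Proposition \ref{prop:long}.
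\end{proof}

\section{Further Observations}\label{sec:further}

\subsection{The Initial Model}

One motivation for logical constructions in \cite{santocanale} is that they apply to initial models, which lack infinite limits and colimits. The axioms of a Cauchy complete Archimedean ordered field are preserved by functors that preserve the structure of a $\Pi W$-pretopos. Mapping into $\Cat{E}$, we obtain:

\begin{corollary}
The initial $\Pi W$-pretopos contains no Cauchy complete Archimedean ordered field.
\end{corollary}

Adding inductive and coinductive \emph{predicates} would not help. The category $\Cat{E}$ is closed under subobjects in $\Cat{T}$, so it has all of them already.

\subsection{The Length of the Completion}

Lubarsky's result \cite{lubarsky} says that one round of adding limits to the rationals may not be enough. Proposition \ref{prop:long} shows that no ordinal bounds the number of rounds.

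\begin{corollary}
For every ordinal $\xi$ there is a topological space in whose sheaves $\R_\xi$ is not closed under limits.
\end{corollary}

\subsection{The Role of Universes}

In $\UF$, the Dedekind reals whose cuts take values in $\U_0$ form a Cauchy complete field in $\U_1$. So for $n\geq1$ the universal property cannot be dropped from Theorem \ref{thm:B}, as it is in Theorem \ref{thm:A}. We have not settled whether it can be dropped for $n=0$, that is, whether $\UF$ is consistent with there being no Cauchy complete Archimedean ordered field in its lowest universe.

\begin{thebibliography}{99}\small

\bibitem{containers} M. Abbott, T. Altenkirch, N. Ghani. Containers: constructing strictly positive types. \emph{Theoret. Comput. Sci.} 342, 2005.

\bibitem{adk} T. Altenkirch, N. A. Danielsson, N. Kraus. Partiality, revisited. In \emph{FoSSaCS}, 2017.

\bibitem{af} S. Awodey, H. Forssell. Algebraic models of intuitionistic theories of sets and classes. \emph{Theory Appl. Categ.} 15, 2005.

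\bibitem{berg} B. van den Berg. Predicative toposes. arXiv:1207.0959.

\bibitem{bergdemarchi} B. van den Berg, F. De Marchi. Non-well-founded trees in categories. \emph{Ann. Pure Appl. Logic} 146, 2007.

\bibitem{blass} A. Blass. Words, free algebras, and coequalizers. \emph{Fund. Math.} 117, 1983.

\bibitem{booij} A. Booij. The HoTT book reals coincide with the Escard\'o--Simpson reals. arXiv:1706.05956.

\bibitem{cuv} J. Chapman, T. Uustalu, N. Veltri. Quotienting the delay monad by weak bisimilarity. \emph{Math. Structures Comput. Sci.} 29, 2019.

\bibitem{typetopology} M. H. Escard\'o and contributors. \emph{TypeTopology}. Agda development.

\bibitem{es} M. H. Escard\'o, A. K. Simpson. A universal characterization of the closed Euclidean interval. In \emph{LICS}, 2001.

\bibitem{fps} M. P. Fiore, A. M. Pitts, S. C. Steenkamp. Quotients, inductive types, and quotient inductive types. \emph{Log. Methods Comput. Sci.} 18, 2022.

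\bibitem{gk} D. Gepner, J. Kock. Univalence in locally cartesian closed $\infty$-categories. \emph{Forum Math.} 29, 2017.

\bibitem{hrr} J. M. E. Hyland, E. P. Robinson, G. Rosolini. The discrete objects in the effective topos. \emph{Proc. London Math. Soc.} 60, 1990.

\bibitem{dejong} T. de Jong, M. H. Escard\'o. On small types in univalent foundations. \emph{Log. Methods Comput. Sci.} 19, 2023.

\bibitem{lubarsky} R. S. Lubarsky. On the Cauchy completeness of the constructive Cauchy reals. \emph{Math. Log. Q.} 53, 2007.

\bibitem{lubarskyrathjen} R. S. Lubarsky, M. Rathjen. On the constructive Dedekind reals. \emph{Log. Anal.} 1, 2008.

\bibitem{ls} P. L. Lumsdaine, M. Shulman. Semantics of higher inductive types. \emph{Math. Proc. Cambridge Philos. Soc.} 169, 2020.

\bibitem{htt} J. Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem{mm} S. Mac Lane, I. Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer, 1992.

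\bibitem{mp} I. Moerdijk, E. Palmgren. Wellfounded trees in categories. \emph{Ann. Pure Appl. Logic} 104, 2000.

\bibitem{rijke} E. Rijke. The join construction. arXiv:1701.07538.

\bibitem{santocanale} L. Santocanale. Logical construction of final coalgebras. arXiv preprint, March 2004.

\bibitem{shulman} M. Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004.

\bibitem{hott} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}
\end{document}
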